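\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mbar}{\overline{\mathscr M}}
\newcommand{\cO}{\mathscr O}
\newcommand{\cV}{\mathscr V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ch}{\operatorname{CH}^{*}}
\newcommand{\chg}{\operatorname{CH}^{*}_{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\st}{^{\mathrm{st}}}
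\newcommand{\cu}{^{\mathrm c}}
\newcommand{\Pbar}{\overline P}
\newcommand{\Fbar}{\overline F}

\begin{document}

\title[Canonical rings and $\Mbar_{2,1}$]{Canonical rings\\ and the integral Chow ring of $\Mbar_{2,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentation of the integral Chow ring of $\Mbar_{2,1}$ found by Di Lorenzo, Pernice and Vistoli, by writing every stable curve of genus two as a complete intersection in $\PP(1,1,2,3)$. The argument works in every characteristic different from $2$ and $3$. It also shows that in characteristic $5$ the presentation needs one more relation.
\end{abstract}
\maketitle

\section*{Introduction}

The rational Chow rings of $\overline M_2$ and $\overline M_{2,1}$ were found by Mumford \cite{Mum} and Faber \cite{Fab}. With integer coefficients, Vistoli treated the stack $\mathscr M_2$ \cite{Vis}, Larson treated $\Mbar_2$ \cite{Lar}, and Di Lorenzo, Pernice and Vistoli treated $\Mbar_{2,1}$ \cite{DLPV}. Our purpose is to give a direct proof of the last result.

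We regard $\Mbar_{2,1}$ as the universal curve over $\Mbar_2$, and use the following classes:
\begin{enumerate}[\upshape(a)]
\item the Chern classes $\lambda_1,\lambda_2$ of the Hodge bundle;
\item the cotangent class $\psi_1=c_1(\omega_{\Mbar_{2,1}/\Mbar_2})$;
\item the class $\vartheta_1$ of the divisor $\Theta_1$ swept out by the fibers that have a separating node;
\item the class $\vartheta_2$ of the locus $\Theta_2$ of the separating nodes themselves.
\end{enumerate}
Let $I\subset\ZZ[\lambda_1,\psi_1,\vartheta_1,\lambda_2,\vartheta_2]$ be the ideal generated by
\begin{align*}
\alpha_{2,1}&=\lambda_2-\vartheta_2-\psi_1(\lambda_1-\psi_1),&
\beta_{3,1}&=20\lambda_1\lambda_2-4\lambda_2\vartheta_1,\\
\alpha_{2,2}&=24\lambda_1^2-48\lambda_2,&
\beta_{3,2}&=2\psi_1\vartheta_2,\\
\alpha_{2,3}&=\vartheta_1(\lambda_1+\vartheta_1),&
\beta_{3,3}&=\vartheta_2(\vartheta_1+\lambda_1-\psi_1),\\
&&\beta_{3,4}&=2\psi_1(\lambda_1+\vartheta_1)(7\psi_1-\lambda_1)-24\psi_1^3.
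\end{align*}

\begin{maintheorem}[\ref{thm:main}]
Let the base field $k$ have characteristic $\neq2,3$.
\begin{enumerate}[\upshape(1)]
\item If $\cha k\neq5$, then
\[\ch(\Mbar_{2,1})\simeq\ZZ[\lambda_1,\psi_1,\vartheta_1,\lambda_2,\vartheta_2]/I.\]
\item If $\cha k=5$, then
\[\ch(\Mbar_{2,1})\simeq\ZZ[\lambda_1,\psi_1,\vartheta_1,\lambda_2,\vartheta_2]/(I,\varepsilon),\qquad \varepsilon=4(\lambda_1+\vartheta_1)\lambda_1\lambda_2,\]
and $\varepsilon$ has order exactly $5$ modulo $I$.
\end{enumerate}
\end{maintheorem}

The main theorem of \cite{DLPV} asserts the presentation in (1) whenever $\cha k\neq 2,3$. By (2), this assertion is false in characteristic $5$, where it holds only after inverting $5$. So we prove it over every field for which it is true, and correct it over the others.

\subsection*{Canonical rings and strategy of proof}
The canonical ring of a stable curve of genus two, with or without a separating node, has the form
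\[k[x_0,x_1,y,z]\big/\bigl(Q(x_0,x_1,y),\ z^2-F(x_0,x_1,y)\bigr),\]
with variables of degrees $1,1,2,3$ and forms $Q$ and $F$ of degrees $2$ and $6$. Such a presentation depends on choices, and our first observation is that they do not affect the Chow ring. The sextic $F$ varies in an affine space. The section $y$ varies in a vector space, from which a hyperplane must be removed when the curve has a separating node. The equation of this hyperplane is a residue, so it takes values in a trivial line bundle and creates no relation.

We may therefore replace $\Mbar_{2,1}$ by a variety of triples $(p,Q,F)$, where $p$ solves the two equations, acted on by $\GL_2\times\gm^2$. For fixed $p$ the equations are linear in $(Q,F)$. Hence the Chow ring is a quotient of a polynomial ring, and the relations come from excising the unwanted triples, as follows.
\begin{center}
\begin{tabular}{ll}
excised locus & relations\\ \hline
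$p$ does not give a smooth point of $\PP(1,1,2,3)$ & $\beta_{3,2},\ \beta_{3,3}$\\
$Q$ is a square, or $Q$ and $F$ both vanish at $(0,0,1)$ & $\alpha_{2,3}$\\
the curve has a cusp, or worse, at $p$ & $\beta_{3,4}$\\
the curve has a cusp, or worse, elsewhere & $\alpha_{2,2},\ \beta_{3,1}$
\end{tabular}
\end{center}
The relation $\alpha_{2,1}$ only expresses $\vartheta_2$ through the other generators. In the last row the singular point may fail to be rational. Two conjugate cusps give nothing new, while an inseparable singular point gives $\varepsilon$.

\subsection*{Relations with previous work}
The only earlier proof that we know is the one in \cite{DLPV}. It constructs a stack of cuspidal curves, computes the Chow rings of three strata of its universal curve, and patches them together. It then describes the cuspidal locus by a pinching construction, and concludes using the relations of $\Mbar_2$ and a computer calculation. Our proof needs none of these steps; in particular, it does not depend on Larson's theorem.

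Several of our ingredients are borrowed. The shape of the canonical ring goes back to Mendes Lopes. Catanese and Pignatelli \cite[\S4]{CP} developed it for fibrations over a curve, where they also identify the line bundle that we call $N$. Di Lorenzo and Vistoli \cite{DLV} embed $\Mbar_2$ in a vector bundle over a stack of polarized twisted conics, whose Chow ring they find by patching, and then excise the unstable sextics. Our curves $Q=0$ are embedded versions of their conics, and our loci of sextics with one or two triple zeros parallel theirs. The use of Chow envelopes for binary sextics comes from \cite{Vis}, and recording the marking by a square root of a value of the sextic comes from Pernice \cite{Per}. On curves without a separating node, our computation of $\beta_{3,4}$ is that of \cite{DLPV}. Finally, Cela and Landi \cite{CL} observed that the envelope argument of \cite{Vis} breaks down in characteristic $5$ because of inseparable roots. Part (2) of the Theorem shows that here the answer itself changes.

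\subsection*{Outline of the paper}
Section~\ref{sec:model} replaces $\Mbar_{2,1}$ by a variety of triples. Section~\ref{sec:adm} deals with the first two rows of the table. Section~\ref{sec:abstract} finds generators for the remaining relations, and Section~\ref{sec:concrete} computes them.

\section*{Notations and conventions}

The base field $k$ has characteristic $\neq2,3$. Chow groups of quotient stacks are those of \cite{EG}. We freely use the localization sequence, the projective bundle formula, and the compatibility of proper pushforward with flat and Gysin pullbacks.

An \emph{affine bundle} is a torsor under a vector bundle; pulling back to it is an isomorphism on Chow groups. One example is the solution space of a system of linear equations, possibly inhomogeneous, whose linear parts are independent in each fiber. Another is the complement of a hyperplane subbundle in a projective bundle.

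Set $G=\GL_2\times\gm\times\gm$, and let $E$, $N$, $L$ be the standard representations of the three factors. Then
\[A:=\ch(\mathscr BG)=\ZZ[\lambda_1,\lambda_2,\gamma,\psi],\qquad \lambda_i=c_i(E),\quad\gamma=c_1(N),\quad\psi=c_1(L).\]
We also put
\[\delta=\gamma-\lambda_1,\qquad \theta=c_2(E^\vee\otimes L)=\psi^2-\lambda_1\psi+\lambda_2.\]
On $\PP^1=\Proj\Sym E$ we write $h=c_1(\cO(1))$, so that $h^2=\lambda_1h-\lambda_2$. Tensor powers of line bundles are written as ordinary powers.

A proper equivariant map of $G$-varieties is a \emph{Chow envelope} if it is surjective on $k'$-points for every field extension $k'/k$. Its pushforward is then surjective on equivariant Chow groups. This is \cite[Lemma 18.3]{Ful} applied to the mixed quotients of \cite{EG}, which inherit the condition because $G$-torsors over a field are trivial.

\section{The canonical ring of a stable curve of genus two}\label{sec:model}

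In this section we construct a $G$-variety $X\st$ whose equivariant Chow ring is $\ch(\Mbar_{2,1})$ (Proposition~\ref{prop:model}).

\subsection{Conics and sextics}
In this subsection $E$ denotes a vector bundle of rank $2$ on a noetherian $k$-scheme $S$, with local basis $x=(x_0,x_1)$, and $M$, $N$ denote line bundles on $S$. Let $P=\Sym(E)[y]$, graded by $\deg x_i=1$ and $\deg y=2$. Consider sections
\[Q=sy+q(x)\ \text{ of }P_2\otimes M,\qquad F=ay^3+\cdots\ \text{ of }P_6\otimes N^{-2},\]
and let $D$ be the discriminant of the binary quadratic form $q$.

Over a field, $\Proj P=\PP(1,1,2)$ is a quadric cone, embedded in $\PP^3$ by $P_2$. The complement $\Sigma$ of its vertex is the total space of $\cO(2)$ over $\PP^1$. Let $\Gamma_Q\subset\Sigma$ be the locus $Q=0$. If $s\neq0$, it is a section of $\Sigma\to\PP^1$. If $s=0$ and $D\neq0$, it is geometrically the union of two fibers, and on each of these affine lines $F$ is a cubic with leading coefficient $a$. In both cases $\Gamma_Q$ is a smooth curve.

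\begin{definition}
The pair $(Q,F)$ is \emph{admissible} if at every point of $S$ either $s\neq0$ or $aD\neq0$. A \emph{triple zero} is a geometric point of $\Gamma_Q$ at which $F|_{\Gamma_Q}$ vanishes to order at least $3$, possibly infinite. An admissible pair is \emph{stable} if it has no triple zeros.
\end{definition}

For an admissible pair let $\Pbar=P/(Q)$, and let $\Fbar$ be the image of $F$. Define a graded algebra $R(Q,F)=\Pbar\oplus(\Pbar\otimes N)$ by placing $N$ in degree $3$ and multiplying through $\Fbar\colon N^2\to\Pbar_6$. Locally it is $\cO_S[x_0,x_1,y,z]/(Q,z^2-F)$.

\begin{lemma}\label{lem:curve}
Let $(Q,F)$ be admissible, $R=R(Q,F)$ and $\pi\colon C=\Proj R\to S$. Then $\pi$ is a flat family of Gorenstein curves, $\cO_C(1)$ is invertible, $\pi_*\cO_C(n)=R_n$, and there is a canonical isomorphism
\begin{equation}\label{eq:adj}
\omega_{C/S}\simeq\cO_C(1)\otimes\pi^*(\det E\otimes M\otimes N^{-1}).
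\end{equation}
It is a family of stable curves of genus $2$ if and only if $(Q,F)$ is stable. In that case the separating nodes are the points with $x=0$, and a geometric fiber contains one if and only if $s=0$.
\end{lemma}

\begin{proof}
At a nonzero point of $\Spec R$ with $x=0$ we have $sy=0$ and $z^2=ay^3$. This forces $y\neq0$, then $s=0$, and then $z\neq0$. So the punctured cone lies in the open set where $x\neq0$ or $yz\neq0$, on which $\gm$ acts freely. The quotient of this open set is smooth over $S$, and by the Euler sequence its relative canonical bundle is $\cO(-7)\otimes\det E\otimes N$. In it, $C$ is a relative complete intersection with normal bundle $(\cO(2)\otimes M)\oplus(\cO(6)\otimes N^{-2})$. This gives flatness and \eqref{eq:adj}.

The algebra $R$ is flat over $S$ with Cohen--Macaulay fibers of dimension $2$. Hence functions on the punctured cone extend over the vertex, that is, $\pi_*\cO_C(n)=R_n$. So the geometric fibers are connected, of arithmetic genus $2$, with ample dualizing sheaf.

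In a geometric fiber, the open set $x\neq0$ is the double cover $z^2=F$ of $\Gamma_Q$, which is nodal exactly when there is no triple zero. It contains no separating node, since all sections of $\omega$ vanish at such a node by the residue theorem. The locus $x=0$ is empty if $s\neq0$, and is a single point if $s=0$. The \'etale chart $y=1$ shows that near this point the fiber is \'etale-locally $q(x)=0$, a node. This node is separating because $\Gamma_Q$ is disconnected.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $C$ be a stable curve of genus $2$ over an algebraically closed field, with canonical ring $R$. There is an element $y\in R_2$ that does not vanish at a separating node. For every such $y$, the map $\Sym(R_1)[y]\to R$ extends to an isomorphism $R(Q,F)\simeq R$ for some admissible pair $(Q,F)$.
\end{lemma}

\begin{proof}
Suppose that $C$ has no separating node. Then $\omega_C$ is globally generated, by Riemann--Roch (see \cite[\S3.2]{Lar}). Being ample, it defines a finite flat double cover of $\PP^1$. The trace-zero part of this cover is $\cO(-3)$, because $\chi(\cO_C)=-1$. Thus $R=k[x_0,x_1,z]/(z^2-F(x))$, and every $y\in R_2$ satisfies an equation $y+q(x)=0$.

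Otherwise $C$ is the union of two integral curves $C_0$, $C_1$ of arithmetic genus $1$ meeting at a node $o$, and $\omega_C|_{C_i}\simeq\cO_{C_i}(o)$. The section ring of this line bundle has a Weierstrass presentation
\[k[x_i,y,z]/(z^2-y^3-b_ix_i^4y-c_ix_i^6),\]
where $x_i$ vanishes at $o$. Fix a basis $t$ of the fiber of $\omega_C$ at $o$. After rescaling the generators, $y$ and $z$ take the values $t^2$ and $t^3$ at $o$ on both components. The ring $R$ is the fiber product of the two section rings over $k[t^2,t^3]$, so it is $R(Q,F)$ for the admissible pair
\[Q=x_0x_1,\qquad F=y^3+(b_0x_0^4+b_1x_1^4)y+c_0x_0^6+c_1x_1^6.\]
Any other choice of $y$ has the form $cy+q'(x)$ with $c\neq0$, and this change of variables preserves admissibility.
\end{proof}

\subsection{The variety of triples}
From now on $E$, $N$, $L$ are the representations of $G$ fixed above, and $M=N\otimes\det E^{-1}$, so that $c_1(M)=\delta$. Consider the representation
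\[Y=(P_2\otimes M)\oplus(P_6\otimes N^{-2})\]
and its open subsets $Y\st\subset Y\ad$ of stable and admissible pairs. Define
\begin{align*}
U&=\{p=(\xi,\eta,\zeta)\in(E^\vee\otimes L)\oplus L^2\oplus(L^3\otimes N^{-1})\mid \xi\neq0\text{ or }\eta\zeta\neq0\},\\
X&=\{(p,Q,F)\in U\times Y\mid Q(p)=0,\ F(p)=\zeta^2\},
\end{align*}
where elements of $P$ are evaluated at $(x,y)=(\xi,\eta)$. Since $(\xi,\eta)\neq0$, evaluation is a nonzero linear form on both $P_2$ and $P_6$. Therefore \emph{$X$ is an affine bundle over $U$}.

Let $X\st\subset X\ad\subset X$ be the inverse images of $Y\st$ and $Y\ad$. By the proof of Lemma~\ref{lem:curve}, $X\ad\to Y\ad$ is the family of punctured cones over the curves $\Proj R(Q,F)$. In particular it is flat.

\begin{proposition}\label{prop:model}
There is an isomorphism $\ch(\Mbar_{2,1})\simeq\chg(X\st)$ sending $\lambda_i,\psi_1,\vartheta_1,\vartheta_2$ to $\lambda_i,\psi,\delta,\theta$.
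\end{proposition}

\begin{proof}
Let $\mathscr Y$ be the quotient stack of $Y\st$ by the first two factors of $G$. Its objects are stable tuples $(E,M,N,Q,F)$ with a trivialization of $\det E\otimes M\otimes N^{-1}$. By \eqref{eq:adj}, such a trivialization is the same as an isomorphism $\cO_C(1)\simeq\omega_{C/S}$. So an object of $\mathscr Y$ is a stable curve $\pi\colon C\to S$ of genus $2$ together with a \emph{presentation}: an admissible tuple $(E,M,N,Q,F)$ and an isomorphism of graded algebras
\[R(Q,F)\simeq R:=\textstyle\bigoplus_{n\geq0}\pi_*\omega_{C/S}^n.\]
The universal curve over $\mathscr Y$ is $[X\st/G]=\mathscr Y\times_{\Mbar_2}\Mbar_{2,1}$. On it, $E$ is the Hodge bundle and $L=\cO_C(1)$ is the relative dualizing sheaf.

Let $\cV\to\Mbar_2$ be the total space of $\pi_*\omega^2$, and $\cV^\circ\subset\cV$ the open substack of sections that do not vanish at a separating node. The image of $y$ defines a map $\mathscr Y\to\cV^\circ$. We claim that it is an affine bundle.

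Fix $(C\to S,y)$ in $\cV^\circ$, and put $E=R_1$ and $P=\Sym(E)[y]$. The $R_n$ are vector bundles whose formation commutes with base change, so Lemma~\ref{lem:ring}, applied to the fibers, has the following consequences. The map $P_2\to R_2$ is surjective, and its kernel is a line bundle $Q\colon M^{-1}\hookrightarrow P_2$. Locally on $S$, the algebra $R$ is free over $\Pbar$ with a basis $1,z$, where $\deg z=3$. Since $2$ is invertible we may take $z$ of trace zero. Thus the elements of $R_3$ of trace zero form a line bundle $N$, with $R=\Pbar\oplus(\Pbar\otimes N)$, and multiplication gives $\Fbar\colon N^2\to\Pbar_6$. Every presentation with the given $y$ has these $E,M,N,Q,\Fbar$, up to a unique isomorphism. The only remaining choice is a lifting $F$ of $\Fbar$. All liftings are admissible, as this condition involves $a$ only where $s=0$, and they form a torsor under $P_4\otimes M^{-1}\otimes N^{-2}$. This proves the claim.

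Now pull everything back to $\Mbar_{2,1}$. At a node the residue trivializes $\omega$ up to sign, so it trivializes $\omega^2$ canonically. Hence evaluation at the separating node is a map $\cV|_{\Theta_1}\to\cO_{\Theta_1}$, surjective by Lemma~\ref{lem:ring}. The complement of $\cV^\circ$ in $\cV$ is its kernel. Under homotopy invariance, the pushforward from this kernel to $\cV|_{\Theta_1}$ is multiplication by $c_1(\cO_{\Theta_1})=0$. By the localization sequence, all the pullbacks
\[\ch(\Mbar_{2,1})\to\ch(\cV)\to\ch(\cV^\circ)\to\chg(X\st)\]
are isomorphisms.

The map $X\st\to\Mbar_{2,1}$ is smooth, so by Lemma~\ref{lem:curve} the classes $\vartheta_1$ and $\vartheta_2$ pull back to the classes of the reduced loci $s=0$ and $\xi=0$. The scheme $\xi=0$ is smooth of codimension $2$, because $X\to U$ is smooth, so its class is $\theta$. Where $\xi\neq0$, the linear forms $s$ and $Q(p)$ in $Q$ are independent. So the divisor $s=0$ is reduced, and its class is $c_1(M)=\delta$.
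\end{proof}

\section{The Chow ring of admissible triples}\label{sec:adm}

In this section we compute $\chg(X\ad)$. Here and later, all excisions rest on the following remark.

\begin{definition}
A $G$-variety $Z$ is \emph{built from} a smooth $G$-variety $Z_0$ if it is obtained from $Z_0$ by repeatedly passing to equivariant affine bundles and invariant open subsets. Then $Z$ is smooth, and $\chg(Z_0)\to\chg(Z)$ is surjective.
\end{definition}

\begin{lemma}\label{lem:push}
Let $Z'$ be built from a point.
\begin{enumerate}[\upshape(1)]
\item Let $f\colon Z\to Z'$ be proper and equivariant, with $Z$ built from a point. Then the image of $f_*$ is the ideal $(f_*1)$.
\item Let $f\colon Z\to Z'\times\PP^1$ be proper and equivariant, with $Z$ built from the factor $\PP^1$. Write $f_*1=uh+v$ with $u,v\in\chg(Z')$. Then the image of $\chg(Z)$ in $\chg(Z')$ is the ideal $(u,v)$.
\end{enumerate}
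\end{lemma}

\begin{proof}
Pushforward is $A$-linear, and $A$ surjects onto $\chg(Z')$. In (1), the $A$-module $\chg(Z)$ is generated by $1$. In (2) it is generated by $1$ and $h$, which push forward to $u$ and $\lambda_1u+v$.
\end{proof}

\begin{proposition}\label{prop:adm}
We have $\chg(X\ad)=A/\bigl(2\psi\theta,\ (\gamma-\psi)\theta,\ \gamma\delta\bigr)$.
\end{proposition}

\begin{proof}
The complement of $U$ is the union of the subrepresentations $\xi=\eta=0$ and $\xi=\zeta=0$, whose classes are $2\psi\theta$ and $(3\psi-\gamma)\theta$. Hence
\begin{equation}\label{eq:X}
\chg(X)=\chg(U)=A/\bigl(2\psi\theta,\ (\gamma-\psi)\theta\bigr).
\end{equation}
We must remove the loci $s=a=0$ and $s=D=0$ from $X$.

On the first locus $\xi\neq0$, since $\xi=0$ would give $\zeta^2=a\eta^3=0$. Where $\xi\neq0$, the linear forms $s$, $a$, $Q(p)$, $F(p)$ on $Y$ are independent. So this locus is built from a point, and has class $\delta\cdot(-2\gamma)$.

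For the second, let $\ell=\ker(E\to\cO(1))$ on $\PP^1$, and let $H\subset U\times\PP^1$ be the divisor where $\xi$ kills $\ell$. It is built from $\PP^1$, and has class $h+\psi-\lambda_1$. Over $H$, the line bundle $\ell^2\otimes M$ is a subbundle of the rank $3$ bundle of forms $Q$ with $Q(p)=0$. Let $Z\subset X\times\PP^1$ be the locus over $H$ where $Q$ lies in this subbundle. It is also built from $\PP^1$.

The variety $Z$ is a Chow envelope of the locus $s=D=0$. Indeed, over a field of characteristic $\neq2$, a nonzero $q$ with $D=0$ is a multiple of the square of a rational linear form, and this form vanishes at $\xi$ because $q(\xi)=0$. If $q=0$, any line killed by $\xi$ will do.

The Chern roots of $(P_2/\ell^2)\otimes M$ are $\delta$, $\gamma$, $\delta+2h$. So the quotient of our rank $3$ bundle by $\ell^2\otimes M$ has second Chern class
\[\left[\frac{(1+\delta)(1+\gamma)(1+\delta+2h)}{1+\delta+2\psi}\right]_2=\gamma\delta+2(\psi-h)(2\psi-\gamma).\]
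Multiply by $[H]$ and use $(\psi-h)(h+\psi-\lambda_1)=\theta$. The result is
\[[Z]=\gamma\delta(h+\psi-\lambda_1)+2\theta(2\psi-\gamma),\]
and the last term vanishes by \eqref{eq:X}. By Lemma~\ref{lem:push}, the two loci together contribute the ideal $(\gamma\delta)$.
\end{proof}

\section{The Chow ring of $\Mbar_{2,1}$, abstract characterization}\label{sec:abstract}

It remains to excise the triples that have a triple zero. In this section we find generators for the resulting ideal (Theorem~\ref{thm:abstract}).

\subsection{The loci of triple zeros}
Let $B\subset P_2\otimes M$ be the open set where $(s,D)\neq(0,0)$. Over $B$ the curves $\Gamma_Q$ form a smooth family, the $\Pbar_n$ form vector bundles, and the rings $\Pbar$ are geometrically reduced. We will use that
\begin{equation}\label{eq:indep}
\text{a subscheme of $\PP(1,1,2)$ of length $\leq4$ imposes independent conditions on $P_6$.}
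\end{equation}
This holds because it imposes independent conditions on the cubics of $\PP^3$.

Let $W\subset Y\ad\times\Sigma$ be the scheme of $(Q,F,r)$ with $Q(r)=F(r)=0$. It is built from $\Sigma$, hence smooth and irreducible. It is proper over $Y\ad$, because the vertex is never a common zero of an admissible pair. We consider three proper schemes over $Y\ad$.
\begin{enumerate}[\upshape(1)]
\item $K\subset W$ is defined by the vanishing of the $2$-jet of $F|_{\Gamma_Q}$ at $r$.
\item $T$ consists of the $(Q,F,[g])$ where $[g]$ is a line in $\Pbar_2$ and $\Fbar$ lies on the line spanned by $g^3$.
\item If $\cha k=5$, then $T_5$ consists of the $(Q,F,[g])$ where $s\neq0$, so that $\Pbar=\Sym E$, where $[g]$ is a line in the subrepresentation $\langle x_0^5,x_1^5\rangle\subset\Sym^5E$, and where $\Fbar\in g\cdot E$. In other characteristics $T_5$ is empty.
\end{enumerate}
Only the properness of $T_5$ needs comment. It is proper over the open set $s\neq0$. Its image lies in the set of pairs with a zero of order at least $4$, which is closed in $Y\ad$ because $W$ is proper, and which does not meet $s=0$.

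Both $T$ and $T_5$ are open in vector bundles over projective bundles over open subsets of $B$. In particular they are smooth over $B$.

For $p\in U$ let $\bar p\in\PP(1,1,2)$ be the point defined by $(\xi,\eta)$. On the smooth divisor $\zeta=0$ of $X\ad$ we have $\xi\neq0$, and $p\mapsto\bar p$ makes this divisor a $\gm$-torsor over $W$. Let $X\cu$ be the inverse image of $K$. It is the locus of triples for which $\bar p$ is a triple zero. Put $X'=X\ad\smallsetminus X\cu$, and let $K'$, $T'$, $T_5'$ be the pullbacks of $K$, $T$, $T_5$ along the flat map $X'\to Y\ad$.

\begin{lemma}\label{lem:envelope}
The map $K'\sqcup T'\sqcup T_5'\to X'\smallsetminus X\st$ is a Chow envelope.
\end{lemma}

\begin{proof}
All three schemes map into $X'\smallsetminus X\st$, since in (2) and (3) the form $g$ has a zero on $\Gamma_Q$. Let $(p,Q,F)$ be a $k'$-point of $X'\smallsetminus X\st$. The form $F$ does not vanish on a whole component of $\Gamma_Q$: for $s=0$ because $a\neq0$, and for $s\neq0$ because $\bar p$ is not a triple zero. So it cuts a divisor of degree $6$ on $\Gamma_Q$, of degree $3$ on each line when $s=0$.

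Suppose that a closed point of this divisor is inseparable over $k'$. Its degree is at most $6$ and $\cha k\neq2,3$, so $\cha k=5$ and the point is purely inseparable of degree $5$. Then $s\neq0$, and the equation $g$ of the point is geometrically a fifth power. This gives a $k'$-point of $T_5'$.

Otherwise all zeros are separable. If there is only one triple zero, it is rational, and gives a $k'$-point of $K'$. If there are two, the divisor is $3\Delta$ with $\Delta$ a rational divisor of degree $2$. Since $\dim\Pbar_2=3$, some nonzero $g\in\Pbar_2$ vanishes on $\Delta$. If $s\neq0$, then clearly $\Fbar$ is a multiple of $g^3$. If $s=0$, then $\Delta$ has a point on each line. The coefficient $b$ of $y$ in $g$ is nonzero, for otherwise $g$ would be constant, hence zero, on both lines. Thus $\Fbar=ab^{-3}g^3$ on both lines. In either case we get a $k'$-point of $T'$.
\end{proof}

\begin{lemma}\label{lem:built}
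The schemes $X\cu$, $T'$ and $T_5'$ are built from a point, and $K'$ is built from $\PP^1$.
\end{lemma}

\begin{proof}
In each case we choose the data one at a time, and impose the open conditions defining $X\ad$ or $X'$ at the end.

For $X\cu$, choose $p\in U$ with $\zeta=0$, then $Q\in B$ with $Q(p)=0$, and then $F$ with vanishing $2$-jet along $\Gamma_Q$ at $\bar p$. The conditions on $F$ are independent by \eqref{eq:indep}.

On $K'$ we have $r\neq\bar p$, because $X\cu$ has been removed. Choose $r$ in the line bundle $\Sigma\to\PP^1$, then $p\in U$ with $\bar p\neq r$, and then $Q\in B$ with $Q(p)=Q(r)=0$. These two conditions are independent because $P_2$ embeds $\PP(1,1,2)$. Finally choose $F$ with vanishing $2$-jet at $r$ and with $F(p)=\zeta^2$. These four conditions are independent by \eqref{eq:indep}.

On $T'$ and $T_5'$ we have $g(p)\neq0$. Otherwise $\zeta^2=F(p)=0$, so $\bar p$ would lie in $\Sigma$ and be a triple zero. Choose $p\in U$, and then $Q\in B$ with $Q(p)=0$; for $T_5'$ require $s\neq0$, which implies $\xi\neq0$. Next choose $[g]$ outside the hyperplane $g(p)=0$. Now $F$ must lie in the vector bundle determined by $g$ and satisfy $F(p)=\zeta^2$. The linear part of this equation is nonzero because $g(p)\neq0$.
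\end{proof}

\subsection{Abstract characterization of $\ch(\Mbar_{2,1})$}
Since $Y\ad$ is open in a representation, its classes are represented by elements of $A$. Let $\tau,\tau_5\in A$ represent the pushforwards of $[T]$ and $[T_5]$ to $Y\ad$, with $\tau_5=0$ if $\cha k\neq5$. Let $\rho_2h+\rho_3$, with $\rho_i\in A$, represent the pushforward of $[K]$ to $Y\ad\times\PP^1$.

\begin{theorem}\label{thm:abstract}
We have $\ch(\Mbar_{2,1})\simeq\chg(X\ad)/([X\cu],\rho_2,\rho_3,\tau,\tau_5)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:push} and~\ref{lem:built}, $\chg(X')=\chg(X\ad)/([X\cu])$. By Lemma~\ref{lem:envelope}, the kernel of $\chg(X')\to\chg(X\st)$ is the sum of the images of the Chow groups of $K'$, $T'$ and $T_5'$. By flat base change their fundamental classes push forward to $\rho_2h+\rho_3$, $\tau$ and $\tau_5$. So Lemmas~\ref{lem:push} and~\ref{lem:built} identify these images with $(\rho_2,\rho_3)$, $(\tau)$ and $(\tau_5)$. We conclude by Proposition~\ref{prop:model}.
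\end{proof}

\section{The Chow ring of $\Mbar_{2,1}$, concrete computations}\label{sec:concrete}

We now compute the classes in Theorem~\ref{thm:abstract}. By Proposition~\ref{prop:adm} we only need them modulo $\gamma\delta$, and we write $\equiv$ for this congruence. Note that $\gamma^2\equiv\gamma\lambda_1$. We view the $\alpha_{i,j}$ and $\beta_{i,j}$ as elements of $A$ by substituting $\psi,\delta,\theta$ for $\psi_1,\vartheta_1,\vartheta_2$.

\subsection{Relations from one triple zero}

\begin{proposition}\label{prop:one}
We have $[X\cu]=-\beta_{3,4}$ in $\chg(X\ad)$, and we may take $\rho_2\equiv\alpha_{2,2}$ and $\rho_3\equiv-\beta_{3,1}$.
\end{proposition}

\begin{proof}
The canonical class of $\Sigma$ is $\lambda_1-4h$, and $Q$ is a section of $\cO(2)\otimes M$. By adjunction, the relative cotangent bundle of the family of curves $\Gamma_Q$ has class $\gamma-2h$. The value $F(r)$ lies in a line bundle of class $6h-2\gamma$. So $K$ is cut out of $W$ by the first derivative of $F$, of class $4h-\gamma$, and then by the second derivative, of class $2h$. By \eqref{eq:indep} both steps are transverse. Hence
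\[[K]=2h(4h-\gamma)\quad\text{in }\chg(W).\]

The divisor $\zeta=0$ has class $3\psi-\gamma$ in $X\ad$, and on it $\xi$ identifies $\cO(1)$ with $L$. Therefore
\[[X\cu]=2\psi(4\psi-\gamma)(3\psi-\gamma)\equiv24\psi^3-2\psi\gamma(7\psi-\lambda_1)=-\beta_{3,4}.\]

Next consider $s^3F(x,-q/s)$, a regular section of $\cO(6)\otimes M^3\otimes N^{-2}$ on $Y\ad\times\PP^1$. Where $s\neq0$, the irreducible variety $W$ maps isomorphically onto its zero scheme. This zero scheme has no component in $s=0$, where the section equals $-aq^3$. So $[W]$ pushes forward to $6h+3\delta-2\gamma$, and $[K]$ pushes forward to
\begin{align*}
2h(4h-\gamma)(6h+3\delta-2\gamma)
&\equiv2h\bigl((10\lambda_1-2\delta)h+2\gamma\lambda_1-24\lambda_2\bigr)\\
&=(24\lambda_1^2-48\lambda_2)h-(20\lambda_1-4\delta)\lambda_2.\qedhere
\end{align*}
\end{proof}

\subsection{Relations from two triple zeros and from an inseparable zero}
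The classes $\tau$ and $\tau_5$ can be read off from two fibers of $Y\ad\to B$. Let $t_0,t_1$ be the weights of $x_0,x_1$ under the diagonal torus of $G$. The form $Q=y$ is fixed by the subtorus $\delta=0$, and the form $Q=x_0x_1$ by the subtorus $\gamma=0$.

\begin{lemma}\label{lem:fibers}
An element of $A$ is determined modulo $\gamma\delta$ by its restrictions to the fibers of $Y\ad$ over $y$ and $x_0x_1$, taken equivariantly for these two subtori.
\end{lemma}

\begin{proof}
Each fiber is open in a representation and contains a fixed point, namely $F=0$ in the first case and $F=y^3$ in the second. So each has equivariant Chow ring $\ZZ[t_0,t_1,\psi]$. The two restriction maps from $A$ have kernels $(\delta)$ and $(\gamma)$, whose intersection is $(\gamma\delta)$.
\end{proof}

Since $T$ and $T_5$ are smooth over $B$, the restrictions of $\tau$ and $\tau_5$ are the pushforwards of the fundamental classes of the corresponding fibers. The conditions defining these fibers only involve $\Fbar$, so we may compute in $V=\Pbar_6\otimes N^{-2}$.

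\begin{proposition}\label{prop:two}
We have
\[\tau\equiv576\lambda_2^2-108\gamma^2\lambda_2\equiv(9\gamma-12\delta)\beta_{3,1}-12\lambda_2\alpha_{2,2}.\]
\end{proposition}

\begin{proof}
For each of the two forms $Q$ we need $\phi_*1$, where $\phi\colon\Lambda\to V$ is the natural map from the line bundle $\Lambda$ over $\PP(\Pbar_2)=\PP^2$ whose fiber at $[g]$ is spanned by $g^3$. Both $\Pbar_2$ and $\Pbar_6$ have monomial bases. Write $V=V'\oplus V''$, where $V'$ is spanned by the cubes of the three monomials of $\Pbar_2$ and $V''$ by the four other monomials, and write $\phi=(\phi',\phi'')$ accordingly. If $g$ has coordinates $g_0,g_1,g_2$, we have the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & Q=y,\quad \gamma=\lambda_1 & Q=x_0x_1,\quad \gamma=0\\ \hline
\text{basis of }\Pbar_2 & x_0^2,\ x_0x_1,\ x_1^2 & x_0^2,\ y,\ x_1^2\\
\phi'(g^3) & (g_0^3,\ g_1^3+6g_0g_1g_2,\ g_2^3) & (g_0^3,\ g_1^3,\ g_2^3)\\
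\text{basis of }V'' & x_0^5x_1,\ x_0^4x_1^2,\ x_0^2x_1^4,\ x_0x_1^5 & x_0^4y,\ x_0^2y^2,\ x_1^2y^2,\ x_1^4y\\
\text{weights of }V'' & 3t_0-t_1,\ 2t_0,\ 2t_1,\ 3t_1-t_0 & 4t_0,\ 2t_0,\ 2t_1,\ 4t_1
\end{array}
\]
In both columns the three cubics have no common zero, so they define a finite map $\PP^2\to\PP(V')$ of degree $9$. Hence $\phi'$ is proper of degree $9$. It follows that
\[\Lambda\times\mathbb A^1\to V\times\mathbb A^1,\qquad(v,t)\mapsto(\phi'(v),t\phi''(v),t)\]
is proper, and it is equivariant for the trivial action on $\mathbb A^1$. Comparing the fibers over $t=1$ and $t=0$ gives $\phi_*1=9[V']=9c_4(V'')$. This equals $576\lambda_2^2-108\lambda_1^2\lambda_2$ in the first column and $576\lambda_2^2$ in the second. Lemma~\ref{lem:fibers} now gives the first congruence. The second follows from $\beta_{3,1}=(20\gamma-24\delta)\lambda_2$ and $\alpha_{2,2}\equiv24(\gamma^2+\delta^2)-48\lambda_2$.
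\end{proof}

\begin{proposition}\label{prop:five}
If $\cha k=5$, then $\tau_5\equiv8\gamma\lambda_1\lambda_2$.
\end{proposition}

\begin{proof}
The fiber of $T_5$ over $x_0x_1$ is empty. Over $y$, write $\Fbar=\sum a_ix_0^{6-i}x_1^i$. The forms in $\langle x_0^5,x_1^5\rangle\cdot E$ are those of the shape
\[x_0^5(a_0x_0+a_1x_1)+x_1^5(a_5x_0+a_6x_1).\]
Such a form lies in some $g\cdot E$ exactly when the matrix $\left(\begin{smallmatrix}a_0&a_1\\a_5&a_6\end{smallmatrix}\right)$ has rank at most $1$, and when the rank is $1$ the line $[g]$ is its column space. So the variety of pairs $([g],\Fbar)$ maps birationally onto the integral complete intersection
\[a_2=a_3=a_4=a_0a_6-a_1a_5=0.\]
Its class is $2t_0\cdot\lambda_1\cdot2t_1\cdot2\lambda_1=8\lambda_1^2\lambda_2$. Now apply Lemma~\ref{lem:fibers}.
\end{proof}

\subsection{Final results}

\begin{theorem}\label{thm:main}
Let $I$ be the ideal of the Introduction, and $\varepsilon=4(\lambda_1+\vartheta_1)\lambda_1\lambda_2$. The natural map
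\[\ZZ[\lambda_1,\psi_1,\vartheta_1,\lambda_2,\vartheta_2]\longrightarrow\ch(\Mbar_{2,1})\]
is surjective. Its kernel is $I$ if $\cha k\neq2,3,5$, and $(I,\varepsilon)$ if $\cha k=5$. The element $\varepsilon$ has order exactly $5$ modulo $I$.
\end{theorem}

\begin{proof}
Substituting $\psi,\delta,\theta$ for $\psi_1,\vartheta_1,\vartheta_2$ identifies the quotient of the polynomial ring by $\alpha_{2,1}$ with $A$. The three relations of Proposition~\ref{prop:adm} are $\beta_{3,2}$, $\beta_{3,3}$ and $\alpha_{2,3}$. By Proposition~\ref{prop:one}, the first three relations of Theorem~\ref{thm:abstract} are $\beta_{3,4}$, $\alpha_{2,2}$ and $\beta_{3,1}$, up to sign. By Proposition~\ref{prop:two} the relation $\tau$ is redundant. This settles the case $\cha k\neq5$.

If $\cha k=5$, the remaining relation is $\tau_5\equiv2\varepsilon$. Since $5\varepsilon\equiv\gamma\beta_{3,1}$ lies in $I$, imposing $2\varepsilon=0$ is the same as imposing $\varepsilon=0$.

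Finally, consider the ring homomorphism to $\mathbb F_5$ given by
\[(\lambda_1,\psi_1,\vartheta_1,\lambda_2,\vartheta_2)\longmapsto(3,1,0,2,0).\]
It sends $\alpha_{2,2}$ and $\beta_{3,1}$ to $120=0$, the other generators of $I$ to $0$, and $\varepsilon$ to $72\neq0$. Hence $\varepsilon\notin I$.
\end{proof}

\begin{remark}
The last homomorphism has a geometric origin. The group $\mu_5$ acts on the curve $z^2=x_0^6+x_0x_1^5$ with weights $1,2,3$ on $x_0,x_1,z$, and fixes the point $(1,0,1)$. If $\cha k\neq5$ this gives a map $\mathscr B\mu_5\to\Mbar_{2,1}$, under which $\lambda_1$, $\psi_1$, $\lambda_2$ pull back to $3t$, $t$, $2t^2$ in $\ch(\mathscr B\mu_5)=\ZZ[t]/(5t)$. In characteristic $5$ the sextic becomes $x_0(x_0+x_1)^5$, and the curve is no longer stable.
\end{remark}

\end{document}
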